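# Uniqueness of the $q$-Boson in Quantum Integrable Hopping Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrability is shown to force the $q$-boson in lattice models with arbitrary nonvanishing occupation-dependent hopping and arbitrary density interaction between nearest neighbours. With at least four states per site, or at least three in the Hermitian case, one nontrivial local charge of any range leaves only the $q$-boson hopping model and a one-parameter extension of its $q=0$ limit. The number of states per site may be infinite. As a consequence, $q$-anyon hopping chains without a hard core, including the anyon-Hubbard model, have no nontrivial local charge at any nonzero statistical angle.

## 1. Introduction

The Yang–Baxter equation produces a lattice model together with the algebra of its site operators. Kundu [1] showed that this algebra is realized by the $q$-boson in a series of systems, among them the Ablowitz–Ladik, lattice Liouville and lattice derivative NLS models. He also introduced lattice $q$-anyons, and argued that the model built from them is nonintegrable because its Lax operator is not ultralocal.

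Both statements start from a given Lax operator. They do not say whether another deformed oscillator could serve equally well, or whether a $q$-anyon chain could have conserved charges of a different origin. Loss of ultralocality does not settle the second question, since integrable anyonic models were later obtained from braided and graded Yang–Baxter equations [2, 3]. The explicit lattice Hamiltonians found there have a hard core or next-nearest-neighbour hopping.

Some converse results assume the Bethe ansatz. It fails for the Bose–Hubbard model [4] and selects $q$-numbers as the rates of a totally asymmetric zero-range process [5]. The three-state chains that it solves have been classified [6].

A second approach, begun by Shiraishi [7], analyses local charges directly. Hokkyo [8] turned it into a general test for finite-dimensional sites, and there are results for isotropic spin chains [9] and classes of spin-1 chains [10]. The closest work to ours is that of Sanatani and Shiraishi [11]. They classify chains with ordinary boson hopping and an arbitrary on-site term, and prove in particular that the Bose–Hubbard chain has no nontrivial local charge. The oscillator and the hopping are fixed there. For the anyon-Hubbard model [12], nonintegrability beyond two particles is stated as an expectation in the recent study [13].

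Our aim is to leave the oscillator, the statistics and the density interaction arbitrary, and to derive the $q$-boson from a single conservation law. No Lax operator or Bethe ansatz is assumed. The reduction to three sites in Section 3 follows the idea of [8]. We prove it in full because we need infinite-dimensional sites and also the cases that this test leaves undecided. Section 5 uses the old principle that higher charges forbid diffraction [14].

## 2. $q$-boson and general hopping model

Each site $j\in\mathbb Z$ carries states $|n\rangle$, $0\le n<d$, with $N|n\rangle=n|n\rangle$ and $3\le d\le\infty$. We omit $d=2$, where every model below is an XXZ chain. Put $\mathcal D=\{n:1\le n<d\}$ and $[n]_q=1+q+\dots+q^{n-1}$.

Call $q\in\mathbb C$ *admissible* if $[n]_q\ne0$ on $\mathcal D$ and, for finite $d$, $[d]_q=0$. For admissible $q$ the $q$-boson is given by
$$b_q^\dagger|n-1\rangle=|n\rangle,\qquad b_q|n\rangle=[n]_q|n-1\rangle\qquad(n\in\mathcal D),\tag{2.1}$$
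with all other matrix elements zero. It satisfies $b_qb_q^\dagger-qb_q^\dagger b_q=1$. Up to normalization this is the Ablowitz–Ladik form in [1, Section 4.5], our $q$ being $q^{-2}$ there.

The general hopping model is $H=\sum_jh_j$, where $h_j$ acts on the sites $j,j+1$ as $h=h^++h^0+h^-$:
$$\begin{aligned}h^+|a,b-1\rangle&=T(a,b)\,|a-1,b\rangle,\\ h^-|a-1,b\rangle&=S(a,b)\,|a,b-1\rangle,\\ h^0|m,n\rangle&=w(m,n)\,|m,n\rangle.\end{aligned}\tag{2.2}$$
The functions $T,S,w$ are complex. **We assume only that $T(a,b)S(a,b)\neq0$ for $a,b\in\mathcal D$.** For other arguments $T=S=0$.

Two models are *equivalent* if they are related by a nonzero overall factor, addition of a constant or a multiple of $\sum_jN_j$, transposition ($T\leftrightarrow S$), and gauge transformations
$$T\to\gamma\frac{e_b}{e_a}T,\qquad S\to\gamma^{-1}\frac{e_a}{e_b}S.\tag{2.3}$$
The last is conjugation by $\prod_j\gamma^{jN_j}e_1\cdots e_{N_j}$, with nonzero $\gamma$ and $e_n$.

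A *local operator* is any matrix in the occupation basis of finitely many sites, with no growth condition. It has *degree* $\sigma$ if it changes the particle number by $\sigma$. An operator of fixed degree has finitely many entries in each row and column, so all products below are defined.

Let $\mathsf E_jp=\langle0|p|0\rangle_j\otimes1_j$. The *component* of $p$ on an interval $I=[i,j]$ is
$$p_I=(1-\mathsf E_i)(1-\mathsf E_j)\prod_{l\notin I}\mathsf E_l\;p .$$
Every local operator is a constant plus the sum of its components. For operators on $I$ we write $p\equiv p'$ if $p_I=p'_I$. This means that $p-p'$ is a sum of terms acting trivially on at least one end of $I$.

Consider formal sums $Q=\sum_j\omega^jQ_j$, where the $Q_j$ are translates of one local operator and $\omega\ne0$. Two sums are identified if all their components agree, and commutators are taken term by term. The *range* of $Q$ is the largest number of sites in an interval with nonzero component. We call $Q$ a *local charge* if $[H,Q]=0$. It is *trivial* if it is a multiple of $H$ plus a sum of one-site operators.

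This definition covers charges of range $k$ on a ring of $M>2k$ sites. Such a charge obeys the same component equations as its periodic extension, whose Fourier modes have the above form.

A one-site sum $\sum_j\omega^jg(N_j)$ is conserved only if $g(a)-g(a-1)=\omega(g(b)-g(b-1))$ for all $a,b\in\mathcal D$. The trivial charges of degree zero are therefore spanned by $H$ and $\sum_jN_j$.

**Theorem.** *If the model (2.2) has a nontrivial local charge, it is equivalent to one of the following.*

*(a) The $q$-boson hopping model, with $q$ admissible:*
$$H=\sum_j\big(b^\dagger_{q,j+1}b_{q,j}+b^\dagger_{q,j}b_{q,j+1}\big).$$

*(b) For $d=\infty$, the $q=0$ model with a vacancy potential:*
$$H=\sum_j\big(b^\dagger_{0,j+1}b_{0,j}+b^\dagger_{0,j}b_{0,j+1}+U(N_j-1+\delta_{N_j,0})\big).$$

*(c) For $d=3$ and $1+q+q^2=0$, the non-Hermitian model*
$$H=\sum_j\big(b^\dagger_{q,j+1}b_{q,j}+b^\dagger_{q,j}\,q^{-N_{j+1}}b_{q,j+1}+U\delta_{N_j,2}\big).$$

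*Conversely, every model equivalent to (a) or (b) has infinitely many linearly independent commuting local charges.*

The criterion is thus necessary and sufficient for $d\geq4$. Section 7 shows that it is also so for Hermitian and anyonic chains with $d=3$. For (c) we prove only necessity. This model appears to be the special 17-vertex chain of [6, 15], but we do not use that identification.

## 3. Algebra of local charges

Since $H$ has degree zero, each homogeneous part of a charge is a charge. We therefore fix a nontrivial charge $Q$ of degree $\sigma$ and range $k\ge2$, with $Q_1$ acting on $[1,k]$. After a transposition we may take $\sigma\ge0$.

### 3.1. Leading term

For a one-site operator $p$ with $p_{00}=0$ put
$$\mathsf Rp=(1-\mathsf E_2)[p\otimes1,h_1],\qquad \mathsf Lp=(1-\mathsf E_1)[h_1,1\otimes p].$$
For $m\in\mathcal D$ we have
$$\begin{aligned}\langle m-1,1|\mathsf Rp|0,0\rangle&=-T(m,1)p_{m0},\\ \langle l,0|\mathsf Rp|m-1,1\rangle&=S(m,1)p_{lm}-S(l,1)p_{l-1,m-1}.\end{aligned}$$
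These relations express each entry of $p$ through finitely many entries of $\mathsf Rp$. Hence $\mathsf R$ has a left inverse, which can be applied to two adjacent sites of any local operator. The same holds for $\mathsf L$ by reflection.

**Lemma 1.** *Let $k\ge3$, let $p$ act on $[1,k]$ and $p'$ on $[2,k+1]$, and suppose $[p,h_k]\equiv[h_1,p']$. Then there is an operator $s$ on $[2,k]$ with $p\equiv[h_1,s]$ and $p'\equiv[s,h_k]$.*

*Proof.* Replace $p,p'$ by their components on these intervals. The hypothesis becomes $\mathsf Rp=\mathsf Lp'$, with $\mathsf R$ acting on the last site and $\mathsf L$ on the first. Apply the left inverse of $\mathsf R$ on the sites $k,k+1$. It commutes with $\mathsf L$ because $k\geq3$. Thus $p=\mathsf Ls$ with $s=\mathsf R^{-1}p'$. Then $\mathsf L\mathsf Rs=\mathsf Lp'$, so $p'=\mathsf Rs$. ∎

Write $\langle p_1,\dots,p_r\rangle=[\dots[p_1,p_2],\dots,p_r]$. When nonadjacent entries commute, the Jacobi identity makes this independent of the bracketing.

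The component of $[H,Q]=0$ on $[1,k+1]$ is
$$[Q_1,h_k]\equiv\omega[h_1,Q_2].$$
If $k\geq 3$, Lemma 1 and a translation give $\omega Q_1\equiv[s_1,h_{k-1}]\equiv\omega[h_1,s_2]$. So $s$ obeys the same equation with one site fewer. Iterating, we obtain a two-site operator $X\not\equiv0$ of degree $\sigma$ with
$$Q_1\equiv\langle X_1,h_2,\dots,h_{k-1}\rangle,\tag{3.1}$$
$$[X_1,h_2]\equiv\omega[h_1,X_2].\tag{3.2}$$

### 3.2. Two-site equation

We take $X$ equal to its two-site component. The $(\nu,\nu')$ part of (3.2) will mean the part that changes $N_1$ by $\nu$ and $N_3$ by $\nu'$. The right side has no part with $|\nu|\ge2$, and the left side has none with $|\nu'|\ge2$. By injectivity of $\mathsf R$ and $\mathsf L$, the operator $X$ changes each occupation by at most one. Hence $\sigma\le2$.

*Degree one.* The $(1,-1)$ part says that the term of $X_1$ raising site 1 commutes with $h_2^-$. This term is diagonal on site 2, so it is independent of $N_2$ and therefore vanishes. The $(-1,1)$ part removes the other term. Thus $\sigma=1$ is impossible.

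*Degree two.* Write $X|a-1,b-1\rangle=\xi(a,b)|a,b\rangle$. The matrix element of (3.2) from $|a-1,m,c-1\rangle$ to $|a,m,c\rangle$ reads $G_m=G_{m+1}$, where $G_0=0$ and
$$G_m=\xi(a,m)T(m,c)+\omega S(a,m)\xi(m,c).$$
Hence all $G_m$ vanish. One nonzero value of $\xi$ then forces all its values to be nonzero. Moreover $S(a,m)/\xi(a,m)=g_m$ is independent of $a$, and $T(a,b)/S(a,b)=-\omega g_a/g_b$.

A gauge transformation now makes $T=S$, and in that gauge $\omega=-1$. The transpose $Q^t$ is then a charge, and $[Q^t,Q]$ is a charge of degree zero.

By (3.1), the leading term of $Q_1$ raises $N_1$. It takes $|0,\dots,0\rangle$ to $|1,0,\dots,0,1\rangle$ with amplitude $A=\pm\xi(1,1)T(1,1)^{k-2}\ne0$. In $[Q^t,Q]$, only the product $Q_1^tQ_k$ moves a lone particle from site 1 to site $2k-1$, and its amplitude is $A^2$. So $[Q^t,Q]$ has range $2k-1\ge3$. It is therefore enough to treat degree zero.

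*Degree zero.* Write $X=X^++X^0+X^-$, and let $X^+$ have amplitudes $\xi(a,b)T(a,b)$. The $(-1,1)$ part again reads $G_m=G_{m+1}$ with $G_0=0$, now for
$$G_m=T(a,m)T(m,c)\big(\xi(a,m)-\omega\xi(m,c)\big).$$
Thus $\xi$ is constant. The same argument applies to $X^-$, so
$$X^\pm=c_\pm h^\pm,\qquad(1-\omega)c_\pm=0.$$
The $(0,\pm1)$ parts give $[X_1^0-c_\pm h_1^0,h_2^\pm]\equiv0$. This says that the mixed differences of the diagonal operators $X^0-c_\pm h^0$ vanish. Together with the $(-1,-1)$ part we get
$$X^0\equiv c_+h^0\equiv c_-h^0,\qquad(c_+-c_-)[h_1^+,h_2^-]=0.\tag{3.3}$$
Since $X\not\equiv0$, we have $(c_+,c_-)\ne(0,0)$ and $\omega=1$.

All our equivalences preserve the existence of a nontrivial charge of degree zero. We use them to set $T(1,1)=S(1,1)=1$.

Let the Laurent polynomial $f(z)$ be the eigenvalue of $Q$ on the one-particle plane wave $z^x$. By (3.1), its coefficients of $z^{k-1}$ and $z^{1-k}$ are $c_+$ and $c_-$, up to signs that are both positive for $k=2$. If $k=2$, nontriviality means $c_+\neq c_-$. In all cases, therefore,
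$$f\notin\operatorname{span}\{1,\ z+z^{-1}\}.\tag{3.4}$$

### 3.3. Three-site condition

Suppose $c_+=c_-$, and normalize both to 1. Then $r=k-1\ge2$ and $Q=\sum_j(C_j+p_j)$, where $C_1=\langle h_1,\dots,h_r\rangle$ and $p$ acts on $r$ sites. For any $r$-site operator put
$$\delta p=[p_1,h_r]-[h_1,p_2].$$
The terms $[h_1,C_2]$ and $[h_{r+1},C_1]$ cancel exactly. The component of $[H,Q]=0$ on $[1,k]$ is therefore
$$[h_1+\dots+h_r,C_1]\equiv\delta p.\tag{3.5}$$

For a three-site operator $Z$ let $W_i(Z)=\langle h_1,\dots,h_{i-1},Z_i,h_{i+2},\dots,h_r\rangle$. Put $Z'_i=\operatorname{ad}^2_{h_i}h_{i+1}$ and $Z''_i=\operatorname{ad}^2_{h_{i+1}}h_i$. Then
$$[h_1,C_1]=W_1(Z'),\qquad[h_r,C_1]=-W_{r-1}(Z''),$$
$$[h_i,C_1]=\tfrac12W_i(Z')-\tfrac12W_{i-1}(Z'')\qquad(1<i<r).$$
For the last formula, write $C_1=[u,[h_i,u']]$ with $u=\langle h_1,\dots,h_{i-1}\rangle$ and $u'=\langle h_{i+1},\dots,h_r\rangle$, and apply $\operatorname{ad}_{h_i}^2$ to $[u,u']=0$.

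Each difference $W_i(Z)-W_{i+1}(Z)$ equals $\delta$ of the bracket $W_i(Z)$ with its last entry removed. Hence (3.5) becomes
$$\tfrac r2\,\langle Z_1'-Z_1'',h_3,\dots,h_r\rangle\equiv\delta\tilde p$$
for some $\tilde p$.

Now suppose $[W,h_r]\equiv\delta p$, with $W$ acting on $[1,r]$ and $r\ge3$. Lemma 1, applied to $[p_1-W,h_r]\equiv[h_1,p_2]$, gives $W\equiv\delta s$. Removing the entries $h_r,\dots,h_3$ in this way, we find a two-site operator $Y$ of degree zero such that
$$\big(\operatorname{ad}_{h_1}^2-\operatorname{ad}_{Y_1}\big)h_2\equiv\big(\operatorname{ad}_{h_2}^2+\operatorname{ad}_{Y_2}\big)h_1.\tag{3.6}$$
The transposed model satisfies (3.6) with $-Y^t$.

## 4. Reduction to oscillator models

We show that, up to transposition,
$$h^0\equiv0,\qquad T(a,b)=\lambda_a\mu_b,\qquad S(a,b)=\lambda_a'\mu_b',\qquad\mu_2=\lambda_2',\tag{4.1}$$
where all four sequences equal 1 at the index 1.

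If $c_+\ne c_-$, this follows from (3.3), because $[h_1^+,h_2^-]=0$ means
$$\frac{T(a,m+1)}{T(a,m)}=\frac{S(m+1,c)}{S(m,c)}\qquad(a,c,m,m+1\in\mathcal D).$$
It remains to derive (4.1) from (3.6).

### 4.1. Matrix elements

Write $\langle a-1,b|Y|a,b-1\rangle=\eta(a,b)T(a,b)$, and let $y(m,n)$ be the diagonal of $Y$. For $a,b\in\mathcal D$ put
$$\begin{aligned}\kappa(a,b)&=w(a,b)-w(a-1,b)-w(a,b-1)+w(a-1,b-1),\\ \varphi(a,b)&=\eta(a,b)+w(a,b-1)+w(a-1,b)-2w(a-1,b-1).\end{aligned}$$
Matrix elements that change both end sites agree on the two sides of (3.6). For elements that change site 1 and preserve $N_3=n$, the difference of the two sides is independent of $n$. We expand $\operatorname{ad}_h^2h'=h^2h'-2hh'h+h'h^2$ and use three families of elements.

i) Let $\tau=T(2,1)T(1,2)$ and $\upsilon=\langle0,2|Y|2,0\rangle$. The transition $|2,0,c-1\rangle\to|0,1,c\rangle$ gives
$$(\tau+\upsilon)T(2,c)=2T(2,1)T(1,1)T(1,c).\tag{4.2}$$
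In particular $\tau+\upsilon\neq0$. The transition $|2,0,n\rangle\to|0,2,n\rangle$ has amplitude $(\tau-\upsilon)w(0,n)-2\tau w(1,n)+(\tau+\upsilon)w(2,n)$ on the left and zero on the right. Hence
$$(\tau+\upsilon)\kappa(2,c)=(\tau-\upsilon)\kappa(1,c).\tag{4.3}$$

ii) The transition $|a,m,c-1\rangle\to|a-1,m,c\rangle$ consists of two hops. Their two orders have amplitudes $P_m=T(a,m)T(m,c)$ and $P_{m+1}$. Collecting the diagonal insertions gives
$$P_{m+1}\big[\varphi(a,m+1)-\varphi(m+1,c)\big]=P_m\big[(\varphi+2\kappa)(a,m)-(\varphi+2\kappa)(m,c)\big]\tag{4.4}$$
for $0\le m<d$. Terms with $P_0$ or $P_d$ are absent.

iii) The transition $|a,b-1,n\rangle\to|a-1,b,n\rangle$, after division by $T(a,b)$, shows that the following expression is independent of $n$:
$$\begin{aligned}&\big[\varphi(a,b)-2w(a-1,b)+2w(a-1,b-1)\big]D(b,n)-\Lambda(b,n)\\&\quad+2\frac{T(a,b+1)}{T(a,b)}T(b+1,n)S(b,n)+2\frac{T(a,b-1)}{T(a,b)}T(b-1,n+1)S(b,n+1).\end{aligned}\tag{4.5}$$
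Here
$$\begin{aligned}D(b,n)&=w(b,n)-w(b-1,n),\\ \Gamma(m,n)&=T(m,n+1)S(m,n+1)+T(m+1,n)S(m+1,n),\\ \Lambda(b,n)&=D(b,n)^2+\Gamma(b,n)+\Gamma(b-1,n)+y(b,n)-y(b-1,n).\end{aligned}$$
The first term of (4.5) comes from the left side of (3.6). The last two come from $h_2^\pm h_1^+h_2^\mp$, and $\Lambda$ collects the rest of the right side.

### 4.2. Absence of interaction between sites

Equation (4.4) at $m=0$ shows that $\varphi$ takes a single value on its first row and column. Adding a multiple of $h$ to $Y$ does not affect (3.6), so we make this value zero.

By (4.2), the ratio $T(a,2)/T(a,1)$ is the same for $a=1$ and $a=2$. Take the mixed difference of (4.5) at $b=1$ over $a\in\{1,2\}$ and $n\in\{0,1\}$. The result is $-2\kappa(1,1)^2=0$.

Equation (4.4) with $a=c=1$ gives $\kappa(1,m)=\kappa(m,1)$. With $a=m=1$ it gives
$$\varphi(2,c)=0\iff\kappa(1,c)=0.\tag{4.6}$$
Suppose $\kappa(1,m)=0$ and $m+1\in\mathcal D$. Then $\kappa(m,1)=0$, while $\kappa(2,m)=0$ by (4.3) and $\varphi(2,m)=0$ by (4.6). Equation (4.4) with $a=2$, $c=1$ now gives $\varphi(2,m+1)=0$, so $\kappa(1,m+1)=0$. By induction, $\kappa$ vanishes on its first row and column.

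Next suppose that $\varphi$ and $\kappa$ vanish on row and column $l$, and that $l+1\in\mathcal D$. Equation (4.4) at $m=l$ gives
$$\varphi(a,l+1)=\varphi(l+1,c)=\varphi(1,l+1)=0.$$
Using (4.4) with $(a,c)=(l+1,1)$ and $(1,l+1)$, for arbitrary $m$, we then obtain $\kappa(l+1,m)=\kappa(m,l+1)=0$. Hence $\kappa=0$ everywhere, which is the statement $h^0\equiv0$.

### 4.3. Factorization of the hopping

Now $D(b,n)$ is independent of $n$. Subtract (4.5) at $n=0$ from its value at $n=1$. The ratio $T(a,b+1)/T(a,b)$ appears with the coefficient $2T(b+1,1)S(b,1)$, which is nonzero for $b+1\in\mathcal D$. Induction on $b$ shows that this ratio is independent of $a$. So $T$ factorizes, and by transposition so does $S$.

At $b=1$ the same difference and its transposed version read
$$2\lambda_2\mu_2=\lambda_2\lambda_2'+\mu_2\mu_2'+y_*,\qquad2\lambda_2'\mu_2'=\lambda_2\lambda_2'+\mu_2\mu_2'-y_*,$$
where $y_*=y(1,1)-y(0,1)-y(1,0)+y(0,0)$. Their sum gives
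$$(\lambda_2-\mu_2')(\mu_2-\lambda_2')=0.$$
Transposition exchanges the two factors up to sign. This proves (4.1).

Finally we apply (2.3) with $e_b=1/\mu_b$ and adjust the chemical potential. The model takes the form
$$T(a,b)=t_a,\qquad S(a,b)=v_at'_b,\qquad\sum_jh_j^0=\sum_jV(N_j),\tag{4.7}$$
with $t_1=t_1'=v_1=v_2=1$ and $V(0)=V(1)=0$.

## 5. $q$-boson through coordinate Bethe ansatz

The form (4.7) still includes, for example, the Bose–Hubbard model. The remaining restrictions come from the action of $Q$ on finitely many particles. A sum of degree zero acts on such states through its components, each of which annihilates the empty state.

### 5.1. Bethe functions

Label $n$-particle states by $x=(x_1\ge\dots\ge x_n)$, and call $x_1-x_n$ the *diameter*. Let $\mathbf e_i$ be the unit vectors. Operators act on functions of $x$ by $(H\psi)(x)=\psi(H|x\rangle)$, with $\psi$ extended linearly.

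Define $q=t_2-1$, $q'=t_2'-1$ and $U=V(2)$. Note that $q,q'\ne-1$. Put
$$B(z,u)=z-\frac{q'}z+\frac1u-qu-U,\qquad A_n=\prod_{i<j}B(z_i,z_j),$$
$$\psi_n(x)=\operatorname{Alt}\big[A_nz_1^{x_1}\cdots z_n^{x_n}\big],\qquad\Psi_n=\operatorname{Alt}A_n,$$
where $\operatorname{Alt}$ is the signed sum over permutations of the indeterminates $z_i$. Also put
$$P=\prod_iz_i,\qquad E=\sum_i(z_i+z_i^{-1}),\qquad F=\sum_if(z_i),$$
and, for $n<d$,
$$r_n=\operatorname{Alt}\big[A_n\big(t_nz_1+t_n'z_n^{-1}+V(n)-E\big)\big].$$
Clearly $r_1=0$. Also $r_2=-\operatorname{Alt}[B(z_1,z_2)B(z_2,z_1)]=0$.

For large $z$ we have $B(z,u)=z+O(1)$ and $B(u,z)=-qz+O(1)$. Summing over the position of $z_1$ in the permutation gives
$$\begin{aligned}\Psi_n&=[n]_q\Psi_{n-1}z_1^{n-1}+\text{lower powers},\\ r_n&=(t_n-[n]_q)\Psi_{n-1}z_1^n+\text{lower powers},\end{aligned}\tag{5.1}$$
with $\Psi_{n-1}$ taken in the other variables. The expansion in $z_n^{-1}$ gives the same formulas with $q'$ and $t_n'$.

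Let $K=\mathbb C(z_1,\dots,z_n)$. Let $\mathcal W$ be the space of $K$-valued functions on allowed configurations that vanish for large diameter and are multiplied by $P$ under a unit translation.

**Lemma 2.** *Let $n\ge2$ and $g\in\mathcal W$. If $(H-E)g$ vanishes at all configurations of diameter at least 2, then $g$ vanishes at all configurations of positive diameter. If $(H-E)g$ also vanishes at $-\mathbf e_n$, then $g=0$.*

*Proof.* Choose $x$ in the support of $g$ with maximal diameter and, subject to that, maximal $x_1-x_2$. Suppose its diameter is positive, and evaluate $(H-E)g$ at $x+\mathbf e_1$. Only hops that decrease the diameter contribute. One leads to $x$ with nonzero amplitude. The only other possible one leads to $x+\mathbf e_1+\mathbf e_n$.

For $n\ge3$, this last configuration has the same diameter as $x$ and a larger first gap, so $g$ vanishes there. For $n=2$ it is a translate of $x$, and the total is $(1+P)g(x)$. In both cases $g(x)=0$, a contradiction.

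If $0$ is an allowed configuration, the value of $(H-E)g$ at $-\mathbf e_n$ is now $g(0)$ for $n\geq3$ and $(1+P^{-1})g(0)$ for $n=2$. This proves the second statement. ∎

### 5.2. Appearance of $q$-numbers

We prove by induction that, for all $n<d$,
$$r_n=0,\quad v_n=1,\quad t_n=[n]_q,\quad t_n'=[n]_{q'},\quad\Psi_n\ne0,\quad Q\psi_n=F\psi_n,\tag{5.2}$$
and that $\Psi_d=0$ if $d$ is finite. The case $n=1$ is clear. Let $2\le n\le d$, assume (5.2) for fewer particles, and put
$$\rho=(H-E)\psi_n,\qquad\chi=(Q-F)\psi_n.$$

First consider $\rho$. Suppose a site holds the particles $i+1,\dots,i+m$ with $m<n$. Then $A_nz^x$ is $A_m(z_{i+1},\dots,z_{i+m})$ times a function symmetric in these variables. Applying $r_m=0$ at each occupied site, we obtain for every $x$ of positive diameter
$$E\psi_n(x)=\sum_{\text{occupied sites}}\big[t_m\psi_n(x+\mathbf e_{i+1})+t_m'\psi_n(x-\mathbf e_{i+m})+V(m)\psi_n(x)\big].$$
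Since $v_m=1$ for $m<n$, the right side equals $(H\psi_n)(x)$ unless a hop puts all $n$ particles on one site. Thus $\rho=0$ for $n=2$. For $n\geq3$ it is supported on translates of $0$, $\mathbf e_1$ and $-\mathbf e_n$, with
$$\begin{aligned}&\rho(0)=r_n,\quad\rho(\mathbf e_1)=(v_n-1)\Psi_n,\quad\rho(-\mathbf e_n)=0&&(n<d),\\&\rho(\mathbf e_1)=\rho(-\mathbf e_n)=-\Psi_n&&(n=d).\end{aligned}\tag{5.3}$$
When $n=d$, the configuration $0$ is not allowed.

Next consider $\chi$. If the diameter exceeds $nk$, some gap $x_m-x_{m+1}$ exceeds $k$. Then $Q$ acts as the sum of its actions on the two groups of particles. The function $\psi_n$ is a linear combination of products $\psi_m\psi_{n-m}$ in complementary sets of variables, so $\chi(x)=0$ by induction. Hence $\chi\in\mathcal W$, and $[H,Q]=0$ gives
$$(Q-F)\rho=(H-E)\chi.\tag{5.4}$$

Let $n\ge3$. By (3.4), the functions $1$, $z-z^{-1}$ and $zf'(z)$ are linearly independent. The Jacobian matrix of $P,E,F$ therefore has rank three, so $F$ is transcendental over $K_0=\mathbb C(P,E)$.

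Let $\mathcal W_0\subset\mathcal W$ consist of the $K_0$-valued functions. The commuting operators $H-E$ and $Q$ preserve it. Thus $Q$ acts on $\mathcal M=\mathcal W_0/(H-E)\mathcal W_0$, and
$$\mathcal W/(H-E)\mathcal W=K\otimes_{K_0}\mathcal M.$$
By (5.4), the class of $\rho$ satisfies $Q[\rho]=F[\rho]$.

Suppose this class is nonzero. Write it as a finite sum $\sum_ic_i\otimes m_i$, with both families linearly independent over $K_0$. Independence of the $c_i$ implies that $Q$ preserves the span of the $m_i$. Then $F$ is an eigenvalue of a finite matrix over $K_0$, contrary to its transcendence.

Therefore $\rho=(H-E)g$ for some $g\in\mathcal W$. Lemma 2 and (5.3) give $g=0$; for $n=d$ only the first part of the lemma is needed. So $\rho=0$ for every $n\geq2$. Equation (5.4) and Lemma 2 then give $\chi=0$.

For $n<d$, the equation $r_n=0$ and (5.1) yield $t_n=[n]_q$ and $t_n'=[n]_{q'}$. As $t_n\ne0$, (5.1) also gives $\Psi_n\ne0$, and then $v_n=1$ by (5.3). This proves (5.2). For $n=d$ we obtain $\Psi_d=0$, and hence
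$$[d]_q=[d]_{q'}=0.\tag{5.5}$$

### 5.3. Determination of the potential

Write $B_{ij}=B(z_i,z_j)$. We have $B_{ij}-B_{ji}=\Delta_i-\Delta_j$, where $\Delta_i=(1+q)z_i-(1+q')/z_i$. Restrict to the curve
$$z_1z_2=-\frac1\gamma,\qquad\gamma=\frac{1+q}{1+q'}.$$
On it $\Delta_1=\Delta_2$, and
$$B_{12}=B_{21}=(1-\gamma)z_1+(q/\gamma-q')z_1^{-1}-U.$$
If this vanishes identically, then $q=q'$ and $U=0$.

For any function $g$, grouping the permutations in pairs gives, on the curve,
$$\begin{aligned}\operatorname{Alt}[A_3\,g(z_1)]&=B_{12}(\Delta_1-\Delta_3)\big(g(z_1)B_{13}-g(z_2)B_{23}\big),\\ \operatorname{Alt}[A_3\,g(z_3)]&=B_{12}(\Delta_1-\Delta_3)\big(g(z_1)B_{31}-g(z_2)B_{32}\big).\end{aligned}$$
Put $\Omega=B_{12}(\Delta_1-\Delta_3)(z_1-z_2)$, $\zeta=z_1+z_2$, $z=z_3$ and $\vartheta=1-q'\gamma$. We find $\Psi_3=\vartheta\Omega$ and, for $d\geq4$,
$$\begin{aligned}r_3=\Omega\Big[&t_3\big(\zeta+z^{-1}-qz-U\big)+\gamma t_3'\big(z-q'z^{-1}-U-\gamma\zeta\big)\\&+\vartheta\big(V(3)-(1-\gamma)\zeta-z-z^{-1}\big)\Big].\end{aligned}\tag{5.6}$$

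If $d=3$, then $q$ and $q'$ are primitive cube roots of unity by (5.5). The choice $q'=q^{-1}$ is model (c). If $q'=q$, then $\vartheta=1-q\ne0$. So $\Psi_3=0$ forces $B_{12}$ to vanish on the curve, and $U=0$. This is model (a).

Let $d\ge4$. We claim that
$$q=q',\qquad qU=0.\tag{5.7}$$
This holds if $B_{12}$ vanishes on the curve. Otherwise the bracket in (5.6) vanishes, and its coefficients give
$$\gamma t_3'-qt_3=\vartheta,\qquad t_3-q'\gamma t_3'=\vartheta,$$
$$t_3-\gamma^2t_3'=\vartheta(1-\gamma),\qquad\vartheta V(3)=U(t_3+\gamma t_3').$$
The first two equations imply $t_3=t_3'$ and $\vartheta(t_3-1)=0$. If $t_3=1$, then $[3]_q=[3]_{q'}=1$, so $q=q'=0$. If $\vartheta=0$, then $\gamma^2=1$ and $q'\gamma=1$. Since $q'\ne-1$, this gives $\gamma=q'=q=1$, and the last equation gives $U=0$. This proves (5.7).

It remains to find $V(n)$. Write $\{g\}=\operatorname{Alt}[A_ng]$. This vanishes whenever $A_ng$ is symmetric in two adjacent variables.

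If $q=0$, summing $\{B_{i+1,i}\}=0$ over $i$ gives
$$\{E\}=\{z_1+z_n^{-1}\}+(n-1)U\Psi_n.$$
If $U=0$, then $B(z,u)=(1+1/(zu))(z-qu)$. Hence $\{z_{i+1}\}=q\{z_i\}$ and $\{z_i^{-1}\}=q\{z_{i+1}^{-1}\}$, which gives
$$\{E\}=[n]_q\{z_1+z_n^{-1}\}.$$
In both cases $r_n=(V(n)-(n-1)U)\Psi_n$, so $V(n)=(n-1)U$ for $n\in\mathcal D$. The model is therefore (a) or (b). This proves the first part of the theorem.

## 6. Integrable $q$-bosonic models

The converse rests on two known commuting families. The charges constructed here have degree zero, so they pass to all equivalent models.

### 6.1. $q$-boson and Ablowitz–Ladik model

For $q=1$ take $I_r=\sum_jb^\dagger_{1,j}b_{1,j+r}$. For $q\ne1$ we use the known commutativity $[\tau(\xi),\tau(\xi')]=0$ of the quantum Ablowitz–Ladik transfer matrices [16, 17],
$$\tau(\xi)=\operatorname{tr}L_1(\xi)\cdots L_M(\xi),\qquad L_j(\xi)=\begin{pmatrix}1&(1-q)\xi\,b^\dagger_{q,j}\\ b_{q,j}&\xi\end{pmatrix}.$$
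After normal ordering this is a polynomial identity in $q$, so it holds for every admissible $q$. The coefficients of $\xi$ and $\xi^{M-1}$ add up to $(1-q)H$.

The trace is a sum over sets of bonds. A maximal run of $r<M$ bonds from $j$ to $j+r$ contributes $(1-q)\xi^rb^\dagger_{q,j}b_{q,j+r}$. Give each bond its own variable $\xi$. If the bonds with nonzero variables form a disconnected set, $\tau$ splits into commuting factors. Each monomial of $\log\tau$ therefore involves a connected set of bonds.

For large $M$, the coefficient $I_r$ of $\xi^r$ in $\log\tau$ is thus a sum of translates of an $(r+1)$-site operator independent of $M$. These sums are commuting local charges. On one particle, $\tau=(1-q\xi\Sigma)/(1-\xi\Sigma)$ modulo $\xi^M$, where $\Sigma$ is the shift. Hence $I_r$ acts as $(1-q^r)\Sigma^r/r$, and infinitely many $I_r$ are linearly independent.

For $d=\infty$ none of these one-particle operators vanishes. Then $I_{k-1}$ and its mirror image realize both leading coefficients $c_\pm$ of Section 3.2. Induction on the range gives a completeness statement: *for $d=\infty$, every number-conserving local charge of model (a) is a linear combination of $\sum_jN_j$, the $I_r$ and their mirror images.*

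### 6.2. Phase model with vacancy potential

We use the standard map between zero-range and exclusion configurations, applied to the $q=0$ (phase) model in [18]. The substitution $x_i\mapsto x_i-i$ is a bijection onto strictly ordered configurations. It turns a site with $m$ bosons into a block of $m$ particles between consecutive holes. All hopping amplitudes equal 1, and the potential counts adjacent pairs. Model (b) therefore becomes the XXZ chain
$$\sum_j\big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++Un_jn_{j+1}\big).$$
This chain has commuting, translation-invariant, number-conserving local charges of every range, with coefficients polynomial in $U$ [19].

A number-conserving operator on a window of $k$ spins depends on, and changes, at most $k+1$ consecutive block lengths. Summing over the windows that begin in a given block, or at the hole following it, gives a local operator of the boson chain.

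The resulting sums commute and are linearly independent on finite-particle states. These states determine a sum of degree zero, since its matrix elements between configurations inside an interval $J$ are those of $\sum_{I\subset J}Q_I$. The sums are therefore commuting local charges of (b). This completes the proof of the theorem.

## 7. $q$-spins and $q$-deformed anyons

The function
$$\Pi(a,b)=\frac{T(a,b)S(a,b)}{T(1,1)S(1,1)}$$
is invariant under equivalence. So is the unordered pair $\{T(2,2)/T(1,1),\ S(2,2)/S(1,1)\}$. In (a) and (b), $\Pi(a,b)=[a]_q[b]_q$ and both members of the pair equal $[2]_q$. In (c), $\Pi(2,1)=1+q$ and $\Pi(1,2)=1+q^{-1}$ are distinct and not real.

### 7.1. Hermitian models and $q$-spins

For Hermitian $H$ we have $\Pi>0$. This excludes (c) and gives $q>-1$. Then $[n]_q>0$ for all $n\geq1$, so $d=\infty$.

Consequently, *no Hermitian model (2.2) with $3\le d<\infty$ has a nontrivial local charge.* This covers the chains
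$$\sum_j\big(s_j^+s_{j+1}^-+s_j^-s_{j+1}^++w(s_j^3,s_{j+1}^3)\big)$$
for every spin $s\ge1$ and every real $w$. The spins may belong to any irreducible unitary representation of $su(2)$ or $su_q(2)$ of dimension $2s+1$.

### 7.2. $q$-anyons

Take any oscillator with
$$\beta|n\rangle=\sqrt{u_n}\,|n-1\rangle,\qquad\beta^\dagger|n-1\rangle=\sqrt{u_n}\,|n\rangle,$$
where $u_1=1$ and the complex numbers $u_n$, $n\in\mathcal D$, are nonzero. Following [1], define the anyons
$$\mathcal A_j=e^{i\theta\sum_{l\le j}N_l}\beta_j,\qquad\mathcal A_j^\dagger=\beta_j^\dagger e^{-i\theta\sum_{l\le j}N_l},$$
and consider
$$H_\theta=\sum_j\big(\mathcal A_{j+1}^\dagger\mathcal A_j+\mathcal A_j^\dagger\mathcal A_{j+1}+w(N_j,N_{j+1})\big).\tag{7.1}$$
In a number-conserving product of anyons the strings cancel outside a finite interval, so such products are local in our sense. In particular (7.1) has the form (2.2), with
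$$T(a,b)=\sqrt{u_a}\sqrt{u_b}\,e^{-i\theta(b-1)},\qquad S(a,b)=\sqrt{u_a}\sqrt{u_b}\,e^{i\theta(b-1)}.$$
Here $\Pi(a,b)=u_au_b$ is symmetric, which excludes (c). The invariants then require $u_n=[n]_q$ and $u_2e^{\pm i\theta}=[2]_q$. We obtain the following criterion.

**Corollary.** *For $d\ge3$, the chain (7.1) has a nontrivial local charge if and only if $e^{i\theta}=1$, $u_n=[n]_q$ for an admissible $q$, and*
$$\sum_jw(N_j,N_{j+1})=\sum_j\big(\mu N_j+U\delta_{N_j,0}\big)\qquad\text{with }qU=0.$$
*Otherwise its only number-conserving local charges are combinations of energy and particle number.*

Thus no deformation of the oscillator and no nearest-neighbour density interaction can compensate a nonzero statistical angle. The choice $u_n=n$ settles the question for the anyon-Hubbard model at every interaction strength. This includes zero interaction and the pseudofermion point $\theta=\pi$.

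The $q$-anyons of [1] have $u_n=\sin(2\alpha n)/\sin2\alpha$, truncated at the first zero if there is one. They satisfy $u_3=u_2^2-1$, whereas the corollary requires $u_3=u_2^2-u_2+1$. These agree only for $u_2=2$, the undeformed boson. For a deformed oscillator of this type, (7.1) therefore has no nontrivial local charge even at $\theta=0$. The passage to the Ablowitz–Ladik form (2.1) is necessary for integrability.

## 8. Concluding remarks

In [1] the $q$-boson was identified in a list of integrable systems. Within the class (2.2) we have proved the converse: one nontrivial local charge determines the hopping amplitudes to be those of a $q$-boson and fixes the interaction. For hopping chains, the argument against $q$-anyon integrability becomes a theorem that does not refer to any Lax operator.

The hypotheses cannot simply be dropped. Vanishing amplitudes admit the totally asymmetric process of [5], and simultaneous hopping of several particles admits the integrable higher-spin chains. We have treated only strictly local charges, and we have not constructed the charges of the exceptional three-state model (c). The corollary does not concern the continuum $\delta'$ anyon gas of [1] itself. It shows that a lattice regularization of that gas with multiple occupancy, nonzero statistical angle and higher local charges must lie outside the family (7.1).
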